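\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand\id{\operatorname{id}}
\newcommand\Id{\operatorname{Id}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Eq{\operatorname{Eq}}
\newcommand\SC{\operatorname{SC}}
\newcommand\Vect{\operatorname{Vec}}
\newcommand\rev{\mathrm{rev}}
\newcommand\Z[1]{\mathbb{Z}_{#1}}
\newcommand\CC{\mathbb{C}}
\newcommand\one{\mathbf{1}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cP{\mathcal{P}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\ot{\otimes}
\newcommand\pair[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
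\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Lifting simple current automorphisms of modular tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when a simple current automorphism of a modular tensor category lifts to a monoidal, braided, or pivotal auto-equivalence. The group of simple currents is arbitrary, and the category need not be semisimple. We find the composition law of the lifts and all relations among them. We also show that, for a semisimple category with no invertible object of order four, every auto-equivalence that preserves the braiding up to scalars is a braided auto-equivalence composed with a simple current auto-equivalence. An example shows that the restriction on order four cannot be dropped.
\end{abstract}

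\maketitle

\section{Introduction}

Auto-equivalences of a modular tensor category are the input for gauging, and for the classification of its module categories. They are hard to write down, because a symmetry of the fusion rules need not come from a symmetry of the category. The most productive general source of such symmetries is tensoring with invertible objects, known in conformal field theory as \textit{simple currents} \cite{GS,KS}.

Let $\cC$ be a modular tensor category, not necessarily semisimple, with braiding $\sigma$. Let $G$ be its group of invertible objects and $U=\Hom(G,\CC^\times)$. We write both groups additively, and denote the pairing by $\pair{g}{u}$. The category is graded by $U$, where $X\in\cC_u$ if $\sigma_{X,g}\sigma_{g,X}=\pair{g}{u}$ for all $g$. Let $\partial g\in U$ be the degree of $g$, and let $q(g)$ be the eigenvalue of $\sigma_{g,g}$. A homomorphism $\phi:U\to G$ defines a linear functor
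\[ T_\phi(X):=\phi(u)\ot X\qquad\text{for } X\in\cC_u . \]
This functor is an equivalence exactly when $\alpha_\phi:=1+\partial\phi$ is an automorphism of $U$, and we then call it a \textit{simple current automorphism}. A \textit{lift} of $T_\phi$ is a monoidal auto-equivalence whose underlying linear functor is isomorphic to $T_\phi$. For semisimple $\cC$ this just means that it induces the same automorphism of the fusion ring.

Edie-Michell constructed lifts for an invertible object of order two in \cite[Theorem 9.3]{EM1}, and suggested there that simple current automorphisms should always lift. The main theorem of \cite{EM2} gives lifts for certain $\phi$ built from one invertible object of any order, and decides when these lifts are braided or pivotal. This was extended in \cite[Lemma 2.4]{EM3}, still with a single invertible object. On the braided side, Fuchs, Runkel and Schweigert \cite{FRS} realised the modular invariants of Kreuzer and Schellekens \cite{KS} by algebra objects. Through the correspondence between invertible module categories and braided auto-equivalences \cite{ENO}, this provides braided lifts in the semisimple case.

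Here we solve the lifting problem for every $\phi$. For a bicharacter $\beta$ of $U$, let $\cC^\beta$ be $\cC$ with the braiding $\beta(u,v)\sigma_{X,Y}$, where $X\in\cC_u$ and $Y\in\cC_v$. We call a monoidal auto-equivalence \textit{$\beta$-braided} if it is a braided functor $\cC^\beta\to\cC$, and \textit{projectively braided} if it is $\beta$-braided for some (necessarily unique) $\beta$. A \textit{gauge auto-equivalence} is a lift of the identity functor. We write $|u|$ for the order of $u$, and set
\[ r_\phi(u):=q(\phi u)\pair{\phi u}{u}. \]

\begin{theorem}\label{thm:main}
Let $T_\phi$ be a simple current automorphism of a modular tensor category $\cC$.
\begin{enumerate}
\item $T_\phi$ lifts to a monoidal auto-equivalence if and only if
\begin{equation}\label{eq:obs}
q(\phi u)^{|u|}=1\qquad\text{for all }u\in U.
\end{equation}
\item For each bicharacter $\beta$ with $\beta(u,u)=r_\phi(u)$ there is an explicit $\beta$-braided lift $\cF_{(\phi,\beta)}$. Up to isomorphism, every lift of $T_\phi$ is $\cF_{(\phi,\beta)}\circ\cB$ for a unique such $\beta$ and a unique braided gauge auto-equivalence $\cB$.
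\item $T_\phi$ lifts to a braided auto-equivalence if and only if $r_\phi=1$.
\item A lift of $T_\phi$ is pivotal if and only if $\dim(\phi u)=1$ for all $u\in U$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:obs} is automatic in the settings of \cite{EM2,EM3}. It can fail once two simple currents are involved, even if $T_\phi$ fixes every invertible object. The construction of $\cF_{(\phi,\beta)}$ extends that of \cite{EM2}. The main point of the theorem is necessity, which concerns all monoidal structures on $T_\phi$, and not only those built from the braiding. We deduce it from the fact that a non-degenerate braiding is determined, up to a bicharacter, by its square.

Regarding composition, \cite{EM2} gives an upper bound for the order of a simple current auto-equivalence, and a sufficient condition for two of them to commute. We determine the whole group. Let $\Eq(\cC)$ be the group of isomorphism classes of monoidal auto-equivalences. Let $\SC(\cC)$ be the set of pairs $(\phi,\beta)$ with $\alpha_\phi$ invertible and $\beta(u,u)=r_\phi(u)$. It depends only on $(G,q)$.

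\begin{theorem}\label{thm:group}
The set $\SC(\cC)$ is a group under
\begin{equation}\label{eq:law}
(\phi',\beta')\cdot(\phi,\beta)=\big(\phi+\phi'+\phi'\partial\phi,\ \ \beta\cdot\beta'(\alpha_\phi-,\alpha_\phi-)\big),
\end{equation}
and $(\phi,\beta)\mapsto\cF_{(\phi,\beta)}$ gives an exact sequence of groups
\[ 1\to\Aut_\ot(\Id_{\cC_0})\to\SC(\cC)\to\Eq(\cC). \]
The image consists of the projectively braided auto-equivalences whose restriction to $\cC_0$ is monoidally isomorphic to the identity. If $|G|$ is odd, the words ``projectively braided'' can be omitted.
\end{theorem}

Finally we ask whether simple currents are the only reason for an auto-equivalence to rescale the braiding.

\begin{theorem}\label{thm:converse}
Suppose that $|G|$ is odd, or that $\cC$ is semisimple and has no invertible object of order $4$. Then every projectively braided auto-equivalence of $\cC$ is isomorphic to $\cB\circ\cF_{(\phi,\beta)}$ with $\cB$ braided and $(\phi,\beta)\in\SC(\cC)$. There is a semisimple modular tensor category with $G\cong\Z4$ for which this conclusion fails.
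\end{theorem}

Under an additional indecomposability assumption, it follows that braided and simple current auto-equivalences generate a subgroup of index at most two in $\Eq(\cC)$ (Corollary~\ref{cor:index}).

The idea of comparing two braidings inside the Drinfeld centre comes from \cite{DEN,Ni}. Our proof of Theorem~\ref{thm:group} follows the approach to graded categories of \cite{ENO,EM1}, and its braided part is a relative of the description of Picard groups in \cite{DN}.

The last section contains three examples. They exhibit a non-trivial obstruction, a non-trivial kernel, and the failure asserted in Theorem~\ref{thm:converse}.

\section{Preliminaries}

We work over $\CC$, suppress associators, and refer to \cite{EGNO} for background. A \textit{modular tensor category} is a finite tensor category with a braiding $\sigma$ and a pivotal structure $\psi$, whose symmetric centre is trivial. We write $M_{X,Y}=\sigma_{Y,X}\sigma_{X,Y}$. Unless stated otherwise, the objects $X,Y,Z$ are homogeneous of degrees $u,v,w$.

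By Shimizu's theorem \cite{Sh} (see \cite{Mu,DGNO} for the semisimple case), there is an equivalence $\cC\boxtimes\cC^\rev\to\cZ(\cC)$ sending $Y\boxtimes X$ to $Y\ot X$ with the half-braiding
\begin{equation}\label{eq:half}
h_Z=(\sigma_{Y,Z}\ot\id_X)(\id_Y\ot\sigma_{Z,X}^{-1})=\sigma_{Y\ot X,Z}\,(\id_Y\ot M_{X,Z}^{-1}).
\end{equation}
In particular the endomorphisms of $Y\ot X$ compatible with $h$ form the subalgebra $\End(Y)\ot\End(X)$.

For $g\in G$ the equation $M_{g,X}=\id_g\ot\varepsilon^g_X$ defines a monoidal automorphism $\varepsilon^g$ of $\Id_\cC$. Monoidal automorphisms of $\Id_\cC$ are the same as half-braidings on $\one$. The objects of $\cC\boxtimes\cC^\rev$ lying over $\one$ are the $g\boxtimes g^*$, with half-braiding $\varepsilon^g$. Hence $g\mapsto\varepsilon^g$ is an isomorphism
\begin{equation}\label{eq:autid}
G\cong\Aut_\ot(\Id_\cC).
\end{equation}
The eigenspaces of this finite group give the grading $\cC=\bigoplus_U\cC_u$, and every $\cC_u$ is non-zero. It also follows that a monoidal auto-equivalence permutes the $\cC_u$ by an automorphism of $U$. The function $q$ is a quadratic form, with polarisation $q(g+h)q(g)^{-1}q(h)^{-1}=\pair{g}{\partial h}$.

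The \textit{twist} $\theta$ is defined by $\psi_X=D_X\theta_X$, where
\[ D_X=(\operatorname{ev}_X\ot\id)(\sigma_{X,X^*}\ot\id)(\id\ot\operatorname{coev}_{X^*}) \]
is the Drinfeld morphism. It satisfies $\theta_{X\ot Y}=M_{X,Y}(\theta_X\ot\theta_Y)$. We take $\dim(X)=\operatorname{ev}_{X^*}(\psi_X\ot\id)\operatorname{coev}_X$. Then $\dim$ is a character of $G$ and $\theta_g=q(g)\dim(g)$, so
\begin{equation}\label{eq:twist}
\theta_{g\ot X}=q(g)\dim(g)\pair{g}{u}\,\id_g\ot\theta_X .
\end{equation}

Let $\cF$ be a monoidal auto-equivalence with structure maps $\tau_{X,Y}:\cF(X)\ot\cF(Y)\to\cF(X\ot Y)$. Pulling back along $\cF$ gives a new braiding $\sigma'$, a twist $\theta'$ for $\sigma'$, and a pivotal structure $\psi'$. They are determined by
\[ \cF(\sigma'_{X,Y})=\tau_{Y,X}\,\sigma_{\cF(X),\cF(Y)}\,\tau_{X,Y}^{-1},\qquad \cF(\theta'_X)=\theta_{\cF(X)},\qquad \psi'=D'\theta', \]
where $D'$ is the Drinfeld morphism of $\sigma'$. The functor $\cF$ is $\beta$-braided when $\sigma'=\beta\sigma$, and pivotal when $\psi'=\psi$.

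A \textit{modified trace} is a family of linear maps $t_P:\End(P)\to\CC$, for $P$ projective, which is cyclic and is unchanged by taking a partial trace over a right tensor factor. A modular tensor category has a non-zero modified trace. It is unique up to a scalar, and $t_P\neq0$ for every $P\ne0$ \cite{GR}. In the semisimple case it is the usual trace.

We also use the theorem of Eilenberg and Mac Lane that an abelian $3$-cocycle is determined up to coboundary by its quadratic form; see \cite{JS} and \cite[Section 8.4]{EGNO}. We write $\cP(N,Q)$ for the pointed braided fusion category of a quadratic form $Q$ on a finite abelian group $N$. For $Q$ non-degenerate, a subgroup $L$ is \textit{Lagrangian} if $Q|_L=1$ and $|L|^2=|N|$. The class of $\cP(N,Q)$ in the Witt group of non-degenerate braided fusion categories is trivial if and only if $N$ has a Lagrangian subgroup \cite[Section 5.3]{DMNO}.

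\section{Main Results}

We first construct the lifts, and then show that there are no others apart from those in Theorem~\ref{thm:main}. After that we turn to composition, and to Theorem~\ref{thm:converse}.

The functor $T_\phi$ maps $\cC_u$ equivalently onto $\cC_{\alpha_\phi u}$, which is why it is an equivalence exactly when $\alpha_\phi$ is invertible. We begin by restating condition \eqref{eq:obs}.

\begin{lemma}\label{lem:bichar}
Condition \eqref{eq:obs} holds if and only if there is a bicharacter $\beta$ of $U$ with $\beta(u,u)=r_\phi(u)$ for all $u$.
\end{lemma}
\begin{proof}
The function $r_\phi$ is a quadratic form, and $r_\phi(u)^{|u|}=q(\phi u)^{|u|}$. If $\beta$ exists, this number is $\beta(|u|u,u)=1$. Conversely, write $U$ as a direct sum of cyclic groups with generators $u_i$, and let $b$ be the polarisation of $r_\phi$. Set $\beta(u_i,u_i)=r_\phi(u_i)$, and for $i<j$ set $\beta(u_i,u_j)=b(u_i,u_j)$ and $\beta(u_j,u_i)=1$. By \eqref{eq:obs} this extends to a bicharacter, and its diagonal is $r_\phi$.
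\end{proof}

Let $\Phi:U\to\cC$ be a monoidal functor. That is, $\Phi$ consists of invertible objects $\Phi_u$ and associative isomorphisms $\mu_{u,v}:\Phi_u\ot\Phi_v\to\Phi_{u+v}$. We normalise so that $\Phi_0=\one$ and $\mu_{u,0}=\mu_{0,u}=\id$. Let $\phi(u)\in G$ be the class of $\Phi_u$. The equation
\[ \mu_{v,u}\,\sigma_{\Phi_u,\Phi_v}=c(u,v)\,\mu_{u,v} \]
defines scalars $c(u,v)$ with $c(u,u)=q(\phi u)$, and the hexagon axioms show that $c$ is a bicharacter. Put $\beta(u,v)=c(u,v)\pair{\phi v}{u}$. We define $\cF_\Phi(X)=\Phi_u\ot X$, with structure maps
\begin{equation}\label{eq:tau}
\tau_{X,Y}=(\mu_{u,v}\ot\id_{X\ot Y})(\id_{\Phi_u}\ot\sigma_{\Phi_v,X}^{-1}\ot\id_Y).
\end{equation}

\begin{lemma}\label{lem:construct}
The functor $\cF_\Phi$ is a braided monoidal functor $\cC^\beta\to\cC$. The assignment $\Phi\mapsto(\phi,\beta)$ is a bijection from isomorphism classes of monoidal functors $U\to\cC$ to pairs of a homomorphism and a bicharacter satisfying $\beta(u,u)=r_\phi(u)$.
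\end{lemma}
\begin{proof}
Both sides of the coherence equation for $\tau$ on $(X,Y,Z)$ move $\Phi_v$ past $X$ and $\Phi_w$ past $X\ot Y$ with the inverse braiding, and then multiply $\Phi_u\ot\Phi_v\ot\Phi_w$. By naturality of $\sigma$ they differ only in the order of multiplication. So the coherence equation is equivalent to the associativity of $\mu$.

The hexagon axioms give
\[ \sigma_{\Phi_u\ot X,\Phi_v\ot Y}=(\id\ot\sigma_{\Phi_u,Y}\ot\id)(\sigma_{\Phi_u,\Phi_v}\ot\sigma_{X,Y})(\id\ot\sigma_{X,\Phi_v}\ot\id). \]
Since $\sigma_{X,\Phi_v}=\pair{\phi v}{u}\sigma_{\Phi_v,X}^{-1}$, we obtain
\[ \tau_{Y,X}\,\sigma_{\Phi_u\ot X,\Phi_v\ot Y}=c(u,v)(\mu_{u,v}\ot\sigma_{X,Y})(\id\ot\sigma_{X,\Phi_v}\ot\id)=\beta(u,v)\,\cF_\Phi(\sigma_{X,Y})\,\tau_{X,Y}. \]

Now let $(\phi,\beta)$ be given, and put $c(u,v)=\beta(u,v)\pair{\phi v}{u}^{-1}$. The pullback along $\phi$ of the abelian $3$-cocycle of $G$ has the same quadratic form as the abelian $3$-cocycle $(1,c)$. They are therefore cohomologous, and a cochain relating them provides $\mu$. Two choices of $\mu$ with the same $c$ differ by a symmetric $2$-cocycle on $U$. Such a cocycle is a coboundary, as $\CC^\times$ is divisible.
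\end{proof}

For $(\phi,\beta)\in\SC(\cC)$ we write $\cF_{(\phi,\beta)}$ for the corresponding $\cF_\Phi$. It is a $\beta$-braided lift of $T_\phi$, and it is the identity on $\cC_0$.

To control arbitrary lifts we use the twist. The pullback $\theta'$ depends only on the underlying linear functor, yet the following lemma shows that it nearly determines $\sigma'$.

\begin{lemma}\label{lem:key}
Let $\cF$ be a monoidal auto-equivalence such that $\theta'_X=f(u)\theta_X$ for some function $f:U\to\CC^\times$. Put $b(u,v)=f(u+v)f(u)^{-1}f(v)^{-1}$. If $b$ is a bicharacter, or if $|G|$ is odd, then $\cF$ is projectively braided.
\end{lemma}
\begin{proof}
As $\theta'$ is a twist for $\sigma'$, the double braiding of $\sigma'$ is $M'_{X,Y}=b(u,v)M_{X,Y}$. The hexagon axioms give
\[ M_{X,Y\ot Z}=(M_{X,Y}\ot\id_Z)(\sigma_{X,Y}^{-1}\ot\id_Z)(\id_Y\ot M_{X,Z})(\sigma_{X,Y}\ot\id_Z), \]
and the same identity holds for $\sigma'$ and $M'$. Set
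\[ e_{X,Y}=\sigma'_{X,Y}\sigma_{X,Y}^{-1}\in\Aut(Y\ot X),\qquad \kappa(u,v,w)=\frac{b(u,v+w)}{b(u,v)b(u,w)} . \]
Comparing the two identities, we find
\[ (\id_Y\ot M_{X,Z})(e_{X,Y}\ot\id_Z)=\kappa(u,v,w)\,(e_{X,Y}\ot\id_Z)(\id_Y\ot M_{X,Z}). \]
In terms of the half-braiding \eqref{eq:half}, this says
\begin{equation}\label{eq:central}
(\id_Z\ot e_{X,Y})\,h_Z=\kappa(u,v,w)\,h_Z\,(e_{X,Y}\ot\id_Z).
\end{equation}

We claim that $\kappa=1$. This is clear if $b$ is a bicharacter, so suppose that $|G|$ is odd. Take $X$ and $Y$ simple. By \eqref{eq:central} the family $\kappa(u,v,w)h_Z$ is a half-braiding, so $\kappa(u,v,w)=\pair{g}{w}$ for some $g\in G$ depending on $u$ and $v$. Written in terms of $f$, the function $\kappa$ is symmetric, so it is multiplicative in each variable. Equation \eqref{eq:central} also gives $Y\boxtimes X\cong(g\ot Y)\boxtimes(g^*\ot X)$. Thus tensoring with $g$ fixes $X$, and hence $X^*$. By \eqref{eq:twist} we get $\pair{g}{u}=\theta_g^{-1}=\pair{g}{-u}$. As $|G|$ is odd, $\kappa(u,v,u)=1$ for all $u,v$. Polarising in $u$ gives $\kappa^2=1$, and so $\kappa=1$.

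Therefore $e_{X,Y}$ is an endomorphism of $Y\boxtimes X$ in $\cZ(\cC)$, which means that
\[ e_{X,Y}\in\End(Y)\ot\End(X). \]
If $\cC$ is semisimple, then $e_{X,Y}$ is a scalar for simple $X$ and $Y$. The hexagon axioms for $\sigma$ and $\sigma'$ say that it is a monoidal automorphism of $\Id_\cC$ in each variable. By \eqref{eq:autid} it is a bicharacter of the degrees, as required.

In general, let $A=\End(\Id_\cC)$, the centre of a finite dimensional algebra whose module category is $\cC$. By naturality, $e$ is an element of $A\ot A$, with the first factor acting on $Y$ and the second on $X$. One hexagon axiom gives $e_{X,Y\ot Z}=e_{X,Y}e_{X,Z}$ in $\End(Y\ot Z)\ot\End(X)$. Write $A$ as a product of local algebras $A_j$, and let $e_j$ be the component of $e$ in $A\ot A_j$. Reducing $e_j$ modulo the maximal ideal of $A_j$ gives a monoidal automorphism of $\Id_\cC$, say $\varepsilon^{g_j}$. Then $e_j(\varepsilon^{-g_j}\ot1)$ is unipotent. Applying any linear functional on $A_j$ to its logarithm gives $d\in A$ with $d_{Y\ot Z}=d_Y\ot\id+\id\ot d_Z$. The elements $\exp(sd)$, for $s\in\CC$, all lie in the finite group \eqref{eq:autid}, so $d=0$. Hence $e=\sum_j\varepsilon^{g_j}\ot1_{A_j}$.

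It follows that $e_{X,Y}=\id_Y\ot e^v_X$, where $e^v\in A^\times$ depends multiplicatively on $v$. The other hexagon axiom says that $e^v$ is monoidal. By \eqref{eq:autid} again, $e_{X,Y}$ is a bicharacter of the degrees.
\end{proof}

\begin{lemma}\label{lem:anylift}
Every lift $\cF$ of $T_\phi$ is $\beta$-braided for a bicharacter $\beta$ with $\beta(u,u)=r_\phi(u)$. Moreover $\psi'_X=\dim(\phi u)\psi_X$.
\end{lemma}
\begin{proof}
By \eqref{eq:twist} we have $\theta'_X=r_\phi(u)\dim(\phi u)\theta_X$. This scalar is a quadratic form times a character, so Lemma~\ref{lem:key} gives $\sigma'=\beta\sigma$ for some bicharacter $\beta$. Then $D'_X=\beta(u,u)^{-1}D_X$, and so
\[ \psi'_X=\chi(u)\psi_X,\qquad\text{where }\ \chi(u)=\frac{r_\phi(u)\dim(\phi u)}{\beta(u,u)} . \]
As $\psi$ and $\psi'$ are both pivotal structures, $\chi$ is a character. It remains to show that $\chi(u)=\dim(\phi u)$.

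Let $t$ be a non-zero modified trace for $\psi$. For $P\in\cC_u$ projective and $a\in\End(P)$, each of the formulas $\chi(u)t_P(a)$ and $t_{\cF(P)}(\cF(a))$ defines a modified trace for $\psi'$. They are therefore proportional. On the other hand, cyclicity and the partial trace property give
\[ t_{\cF(P)}(\cF(a))=t_{P\ot\phi(u)}(a\ot\id)=\dim(\phi u)\,t_P(a). \]
Every $\cC_u$ contains a non-zero projective object, so the characters $\chi$ and $\dim\circ\,\phi$ are proportional, and hence equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:construct} and~\ref{lem:anylift}, every lift is projectively braided, and a $\beta$-braided lift exists exactly when $\beta(u,u)=r_\phi(u)$. Lemma~\ref{lem:bichar} now gives (1), and the case $\beta=1$ gives (3). If $\cF$ is a $\beta$-braided lift, then $\cB=\cF_{(\phi,\beta)}^{-1}\circ\cF$ is a braided gauge auto-equivalence. As $\cF$ determines $\beta$, this proves (2). Part (4) is the last assertion of Lemma~\ref{lem:anylift}.
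\end{proof}

\begin{rmk}
The automorphisms of \cite{EM2,EM3} have the form $\phi(u)=a\,n(u)\,g$. Here $g$ has order $m$, $a$ is an integer, and $\pair{g}{u}=e^{2\pi i\,n(u)/m}$. We have $q(\phi u)^{|u|}=q(g)^{a^2n(u)^2|u|}$, where $m$ divides $n(u)|u|$ and $q(g)^m=\pm1$. If the sign is negative, then $m$ is even and $n(\partial g)$ is odd, so invertibility of $\alpha_\phi$ forces $a$ to be even. Thus \eqref{eq:obs} always holds for a single current.
\end{rmk}

We next compute compositions.

\begin{prop}\label{prop:comp}
Formula \eqref{eq:law} makes $\SC(\cC)$ a group. There is a monoidal isomorphism $\cF_{(\phi',\beta')}\circ\cF_{(\phi,\beta)}\cong\cF_{(\phi',\beta')\cdot(\phi,\beta)}$ which is the identity on $\cC_0$.
\end{prop}
\begin{proof}
Let $\Phi'$ and $\Phi$ be the corresponding functors $U\to\cC$, and put $\alpha=\alpha_\phi$. The composite sends $X$ to $\Theta_u\ot X$, where $\Theta_u=\Phi'_{\alpha u}\ot\Phi_u$. Expanding $\sigma^{-1}_{\Phi'_{\alpha v},\Phi_u\ot X}$ with the hexagon axiom shows that its structure maps have the form \eqref{eq:tau}, with multiplication
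\[ (\mu'_{\alpha u,\alpha v}\ot\mu_{u,v})(\id\ot\sigma^{-1}_{\Phi'_{\alpha v},\Phi_u}\ot\id):\Theta_u\ot\Theta_v\to\Theta_{u+v}. \]
So the composite is $\cF_\Theta$. The homomorphism underlying $\Theta$ is $\phi+\phi'\alpha$, and the composite is $\beta\cdot\beta'(\alpha-,\alpha-)$-braided. Note also that $\alpha_{\phi+\phi'\alpha}=\alpha_{\phi'}\alpha_\phi$. By Lemma~\ref{lem:construct}, the product \eqref{eq:law} lies in $\SC(\cC)$ and corresponds to $\Theta$.

A direct check shows that \eqref{eq:law} is a group law on the finite set of all pairs $(\phi,\beta)$ with $\alpha_\phi$ invertible. The identity is $(0,1)$, and the inverse of $(\phi,\beta)$ is $(-\phi\alpha^{-1},\beta(\alpha^{-1}-,\alpha^{-1}-)^{-1})$. The subset $\SC(\cC)$ contains the identity and is closed under products, so it is a subgroup.
\end{proof}

To find the kernel and the image we need a standard fact about graded categories (compare \cite[Theorem 6.1]{ENO}).

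\begin{lemma}\label{lem:module}
The functor $L\mapsto L\ot-$ is an equivalence from $\cC_w$ to the category of right exact right $\cC_0$-module functors $\cC_u\to\cC_{u+w}$.
\end{lemma}
\begin{proof}
Fix a non-zero $X\in\cC_u$, and consider the algebra $A={}^*X\ot X$ in $\cC_0$. Evaluation induces a map $X\ot_A{}^*X\to\one$. It is an isomorphism, because it becomes one after tensoring on the right with $X$. For a module functor $T$ as in the statement, $T(X)$ is a right $A$-module. For any $X'\in\cC_u$ we have ${}^*X\ot X'\in\cC_0$, so
\[ T(X')\cong T\big(X\ot_A({}^*X\ot X')\big)\cong\big(T(X)\ot_A{}^*X\big)\ot X' . \]
This is an isomorphism of module functors, natural in $T$. Since also $(L\ot X)\ot_A{}^*X\cong L$, the functor $T\mapsto T(X)\ot_A{}^*X$ is a quasi-inverse.
\end{proof}

\begin{prop}\label{prop:recognise}
Let $\cF$ be a monoidal auto-equivalence, and $\lambda:\cF|_{\cC_0}\to\Id_{\cC_0}$ a monoidal isomorphism. Suppose that $\cF$ is projectively braided, or that $|G|$ is odd. Then $\lambda$ extends to a monoidal isomorphism $\cF\to\cF_{(\phi,\beta)}$ for a unique $(\phi,\beta)\in\SC(\cC)$.
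\end{prop}
\begin{proof}
In this proof $W$ denotes an object of $\cC_0$. Use $\lambda$ to identify $\cF|_{\cC_0}$ with the identity. The maps $\tau_{X,W}$ make $\cF|_{\cC_u}$ an equivalence of right $\cC_0$-module categories. By Lemma~\ref{lem:module} we may assume that $\cF(X)=\Phi_u\ot X$ and $\tau_{X,W}=\id$, with $\Phi_0=\one$. The same lemma applied to the inverse functor shows that $\Phi_u$ is invertible. If $|G|$ is odd, then \eqref{eq:twist} and Lemma~\ref{lem:key} now show that $\cF$ is projectively braided. So $\cF$ is $\beta$-braided for some $\beta$ in both cases.

As $\beta(v,0)=1$, we have $\tau_{W,Y}\,\sigma_{\Phi_v\ot Y,W}=\id_{\Phi_v}\ot\sigma_{Y,W}$. That is,
\begin{equation}\label{eq:left}
\tau_{W,Y}=\sigma_{\Phi_v,W}^{-1}\ot\id_Y .
\end{equation}
Define
\[ m_{X,Y}=\tau_{X,Y}(\id\ot\sigma_{\Phi_v,X}\ot\id):\Phi_u\ot\Phi_v\ot X\ot Y\to\Phi_{u+v}\ot X\ot Y . \]
The coherence equation for $\tau$ on $(X,Y,W)$ reads $m_{X,Y\ot W}=m_{X,Y}\ot\id_W$. By Lemma~\ref{lem:module}, for fixed $v$ we get $m_{X,Y}=m_X\ot\id_Y$, with $m_X$ natural in $X$. By \eqref{eq:left}, the coherence equation on $(X,W,Y)$ reads $m_{X\ot W,Y}=m_{X,W\ot Y}$. So $m_{X\ot W}=m_X\ot\id_W$, and Lemma~\ref{lem:module} gives $m_X=\mu_{u,v}\ot\id_X$ for an isomorphism $\mu_{u,v}$. Thus $\tau$ has the form \eqref{eq:tau}. As in Lemma~\ref{lem:construct}, coherence of $\tau$ means that $\mu$ is associative. Hence $\cF=\cF_\Phi$.

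For uniqueness, $\cF$ determines $\beta$. The pair $(\cF,\lambda)$ determines the module functors $\cF|_{\cC_u}$, and so it determines $\phi$ by Lemma~\ref{lem:module}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Propositions~\ref{prop:comp} and~\ref{prop:recognise} give the homomorphism and its image. They also identify $\SC(\cC)$ with the group of isomorphism classes of pairs $(\cF,\lambda)$ with $\cF$ projectively braided. The kernel thus consists of the pairs $(\Id_\cC,\lambda)$ with $\lambda\in\Aut_\ot(\Id_{\cC_0})$. Two such pairs are isomorphic exactly when the $\lambda$'s differ by the restriction of a monoidal automorphism of $\Id_\cC$. By \eqref{eq:autid}, every such restriction is trivial.
\end{proof}

\begin{rmk}
The kernel element attached to $\lambda$ is $(\phi_\lambda,1)$. Here $\phi_\lambda(u)$ corresponds, under Lemma~\ref{lem:module}, to the identity functor of $\cC_u$ with module structure $\id\ot\lambda^{-1}$. In particular $\phi_\lambda(u)$ fixes every object of $\cC_u$. The order of $\cF_{(\phi,\beta)}$ is the least $K\ge1$ for which $(\phi,\beta)^K$ has this form.

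If $\cC$ is semisimple, then $\cC_0$ is the adjoint subcategory, and the kernel is the character group of the universal grading group of $\cC_0$. For an Ising category this group is $\Z2$. This explains the examples in \cite{EM2} where the bound on the order is not attained.
\end{rmk}

We now turn to Theorem~\ref{thm:converse}. Its proof reduces to finding a Lagrangian complement.

\begin{lemma}\label{lem:lag}
Let $Q$ be a non-degenerate quadratic form, with polarisation $B$, on an elementary abelian group $N$ of order $p^{2n}$. Suppose that $N$ has a Lagrangian subgroup, and let $V$ be any subgroup of order $p^n$. If $p=2$, define $z\in N$ by $Q(x)^2=B(z,x)$, and suppose that $z=0$ or $z\notin V\cup V^\perp$. Then $V$ has a Lagrangian complement.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $L$ be Lagrangian, and suppose that $x\notin V\cup V^\perp$ has $Q(x)=1$. In $x^\perp/\langle x\rangle$, the image of $L\cap x^\perp$ is Lagrangian, and $V\cap x^\perp$ embeds as a subgroup of order $p^{n-1}$. The preimage of a Lagrangian complement of this subgroup is a Lagrangian complement of $V$.

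If $p=2$ and $z\neq0$, we take $x=z$. Indeed $z\in L^\perp=L$, so $Q(z)=1$. The form induced on $z^\perp/\langle z\rangle$ has trivial square, so induction applies.

Otherwise $Q$ takes values in the $p$-th roots of unity, and it is a split quadratic form over $\mathbb{F}_p$. If $n=1$ there are two isotropic lines, and one of them differs from $V$. If $n\ge2$ there are $p^{2n-1}+p^n-p^{n-1}$ isotropic vectors. This exceeds $2p^n-1\ge|V\cup V^\perp|$, so a suitable $x$ exists.
\end{proof}

\begin{prop}\label{prop:factor}
Suppose that $|G|$ is odd, or that $\cC$ is semisimple and $G$ has no element of order $4$. If $\cF$ is a $\beta$-braided auto-equivalence, then $(\phi,\beta)\in\SC(\cC)$ for some $\phi$, and $\cF\circ\cF_{(\phi,\beta)}^{-1}$ is braided.
\end{prop}
\begin{proof}
We use a star for the transpose of a homomorphism under the duality between $G$ and $U$. Put $r(u)=\beta(u,u)$, and define $\rho=\rho^*:U\to G$ by $\pair{\rho u}{v}=\beta(u,v)\beta(v,u)$. In $\cC^\beta$, the double braiding of $g$ with an object of degree $v$ is $\pair{g+\rho\partial g}{v}$. Since $\cC^\beta\simeq\cC$ has trivial symmetric centre, $1+\rho\partial$ is invertible. So is its transpose $1+\partial\rho$.

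It suffices to find $\phi$ with $r_\phi=r$. Indeed, polarising this equation gives
\begin{equation}\label{eq:riccati}
\phi+\phi^*+\phi^*\partial\phi=\rho .
\end{equation}
Then $(1+\partial\phi^*)\alpha_\phi=1+\partial\rho$, so $\alpha_\phi$ is invertible, and both $\cF$ and $\cF_{(\phi,\beta)}$ are braided equivalences $\cC^\beta\to\cC$.

Consider the quadratic form $Q(g,u)=q(g)\pair{g}{u}r(u)^{-1}$ on $N=G\oplus U$. Its polarisation is
\begin{equation}\label{eq:B}
B\big((g,u),(h,v)\big)=\pair{g}{\partial h}\pair{g}{v}\pair{h}{u}\pair{\rho u}{v}^{-1},
\end{equation}
which is non-degenerate because $1+\rho\partial$ is invertible. The equation $r_\phi=r$ says that the graph of $\phi$ is Lagrangian. So we need a Lagrangian complement of $G$ in $N$, and we may look for it one prime at a time.

\textit{The prime $2$.} Here $\cC$ is semisimple. Let $\cP=\cP(N,Q^{-1})$. The restriction of $Q^{-1}$ to $U$ is $r$, so $X\mapsto X\boxtimes(0,u)$ is a braided embedding of $\cC^\beta$ into $\cC\boxtimes\cP$. A non-degenerate subcategory splits off as a Deligne factor \cite{Mu,DGNO}. Hence $\cC\boxtimes\cP\simeq\cC^\beta\boxtimes\mathcal{H}$, where the centraliser $\mathcal{H}$ is non-degenerate of Frobenius--Perron dimension $|G|^2$. The objects $g\boxtimes(g,0)$ lie in $\mathcal{H}$, and span a Tannakian subcategory of dimension $|G|$. Thus $\mathcal{H}$ has trivial Witt class. As $\cC^\beta\simeq\cC$, the Witt class of $\cP$ is trivial too, and $N$ has a Lagrangian subgroup.

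Now pass to $2$-primary parts, which are elementary abelian. There $Q(g,u)^2=q(g)^2$, so the element $z$ of Lemma~\ref{lem:lag} lies in $U^\perp$. Both $G$ and $G^\perp$ meet $U^\perp$ trivially, so the lemma applies with $V=G$.

\textit{An odd prime $p$.} Pass to $p$-primary parts. A quadratic form is now determined by its polarisation, so it is enough to solve \eqref{eq:riccati}. The functor $\cF$ induces an automorphism $a$ of $G$ with $q(ag)=q(g)r(\partial g)$, so that
\begin{equation}\label{eq:isom}
a^*\partial a=\partial+\partial\rho\partial .
\end{equation}

Write $G=\bigoplus_kG^{(k)}$ with $G^{(k)}$ free over $\Z{p^k}$, and give $U$ the dual decomposition. Then $G_k=G^{(k)}/pG^{(k)}$ and $U_k=U^{(k)}/pU^{(k)}$ are dual vector spaces. For a homomorphism $f$ between any two of $G$ and $U$, let $f_k$ be its $k$-th diagonal block modulo $p$. The map $f\mapsto(f_k)_k$ is surjective, and respects composition and transposes. Its kernel $J$ is the Jacobson radical of the finite ring $\End(G\oplus U)$, so it is nilpotent.

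Formula \eqref{eq:B}, with $\partial_k$ and $\rho_k$, defines a non-degenerate form on $G_k\oplus U_k$. Its restriction to $V=G_k$ is given by $\partial_k$. Its restriction to $V^\perp=\{(g,-\partial_kg)\}$ is given by $-(\partial_k+\partial_k\rho_k\partial_k)$. Both restrictions have radical $R=V\cap V^\perp$. By \eqref{eq:isom}, the map $a_k$ induces an isomorphism $V^\perp/R\to V/R$ which inverts the form. The preimage of its graph in $V+V^\perp$ is Lagrangian. By Lemma~\ref{lem:lag}, $G_k$ has a Lagrangian complement. This is the graph of a solution $\phi_k$ of the $k$-th reduction of \eqref{eq:riccati}.

Lift the $\phi_k$ to a homomorphism $\phi$. The error $E=\phi+\phi^*+\phi^*\partial\phi-\rho$ is symmetric and lies in $J$. Suppose that $E\in J^m$ with $m\geq1$. Since $(1+\partial\phi^*)\alpha_\phi=1+\partial\rho+\partial E$, the map $\alpha_\phi$ is invertible. Replace $\phi$ by $\phi+\delta$, where $\delta=-\frac12(\alpha_\phi^*)^{-1}E$. The new error is
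\[ E+\alpha_\phi^*\delta+\delta^*\alpha_\phi+\delta^*\partial\delta=\delta^*\partial\delta\in J^{2m}. \]
After finitely many steps the error vanishes.
\end{proof}

This proves the first assertion of Theorem~\ref{thm:converse}. The second is proved at the end of the next section.

\begin{cor}\label{cor:index}
Let $\cC$ be semisimple with no invertible object of order $4$. Suppose that any two non-pointed fusion subcategories of $\cC$ have non-pointed intersection. Then the auto-equivalences $\cB\circ\cF_{(\phi,\beta)}$, with $\cB$ braided, form a subgroup of index at most two in $\Eq(\cC)$.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:factor} these are exactly the projectively braided auto-equivalences, which form a subgroup. Let $\cF\in\Eq(\cC)$, with pulled back braiding $\sigma'$. By \cite[Theorem 4.1]{Ni} there are fusion subcategories $\cE_1,\cE_2\subseteq\cC$ with pointed intersection such that the objects $(X,\sigma'_{X,-})$ of $\cZ(\cC)$ lie in $\cE_1\boxtimes\cE_2^\rev$. By hypothesis one of the two is pointed.

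If $\cE_2$ is pointed, then \eqref{eq:half} shows that $\sigma'_{X,Y}$ is a multiple of $\sigma_{X,Y}$ for simple $X,Y$. As in Lemma~\ref{lem:key}, the scalars form a bicharacter. If $\cE_1$ is pointed, then in the same way $\sigma'$ is a bicharacter times $\sigma^\rev$. The composite of two auto-equivalences of the second kind is of the first kind, so the index is at most two.
\end{proof}

\section{Examples}

We write $\cC(\mathfrak{g},k)$ for the unitary modular category of $\mathfrak{g}$ at level $k$, and label its simple objects by highest weights.

\subsection*{$\mathfrak{sl}_n$ at levels $1$ and $n$}

Let $\cC=\cC(\mathfrak{sl}_n,1)\boxtimes\cC(\mathfrak{sl}_n,n)$. Then $G\cong\Z{n}\times\Z{n}$ is generated by $g=\Lambda_1\boxtimes\one$ and $h=\one\boxtimes n\Lambda_1$. We have $q(g)=e^{\pi i(n-1)/n}$ and $\partial h=0$. Define $\phi(u)=mg$ when $\pair{h}{u}=e^{2\pi im/n}$.

Since $\phi\partial=0$, the map $\alpha_\phi$ is invertible, and $T_\phi$ is a simple current automorphism which fixes every invertible object. As $q(g)^n=(-1)^{n-1}$, Theorem~\ref{thm:main} shows that it lifts if and only if $n$ is odd. For even $n$, no choice of structure maps makes $T_\phi$ monoidal, although its restriction to the pointed subcategory is the identity.

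\subsection*{$\mathfrak{so}_8$ at level $2$}

Let $\cC=\cC(\mathfrak{so}_8,2)$. Its non-trivial invertible objects are $2\Lambda_1$, $2\Lambda_3$ and $2\Lambda_4$, so $G\cong\Z2\times\Z2$. We have $q=1$ and $\partial=0$. All $16$ homomorphisms $\phi$ satisfy \eqref{eq:obs}, and each admits two bicharacters. The product \eqref{eq:law} is componentwise, so $\SC(\cC)\cong\Z2^5$.

The only non-invertible simple object of $\cC_0$ is $\Lambda_2$, and its square is the sum of the four invertible objects. So the universal grading group of $\cC_0$ is $\Z2$. By Theorem~\ref{thm:group}, the simple current auto-equivalences form a subgroup $\Z2^4$ of $\Eq(\cC)$. The kernel is generated by $(\phi_0,1)$, where $\phi_0$ is the unique non-zero homomorphism with $\pair{\phi_0u}{u}=1$ for all $u$.

The auto-equivalence attached in \cite{EM2} to a non-zero $g\in G$ is $\beta_g$-braided, where $\beta_g(u,v)=-1$ if $\pair{g}{u}=\pair{g}{v}=-1$, and $\beta_g(u,v)=1$ otherwise. The product of the three $\beta_g$ is the non-trivial alternating bicharacter, so they are independent. These three auto-equivalences therefore generate $\Z2^3$, and their product is a gauge auto-equivalence which is not braided. This corrects the last example in the arXiv version of \cite{EM2}, where the group is given as $\Z2\times\Z2$.

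\subsection*{A category built from $M_{10}$}

We complete the proof of Theorem~\ref{thm:converse}. Let $s$ be the non-trivial simple object of the semion category $\cP(\Z2,i^{j^2})$. The associator of this category is the non-trivial class $\omega\in H^3(\Z2,\CC^\times)$. For a $\Z2$-graded braided category $\cD$, define the braided category
\[ \cD^\sharp=(\cD_0\boxtimes\one)\oplus(\cD_1\boxtimes s). \]

Let $\Gamma$ be the Mathieu group $M_{10}$. It has trivial centre, and its commutator subgroup is $A_6$, of index two. Let $x:\Gamma\to\Z2$ be the quotient map. A Sylow $2$-subgroup $S$ of $\Gamma$ is semidihedral of order $16$, and $S\cap A_6$ is the dihedral subgroup of order $8$ generated by the involutions of $S$. There is a non-zero class in $H^1(S,\mathbb{F}_2)$ whose cube vanishes \cite{EP}. A nilpotent class vanishes on every involution, so this class is $x|_S$. Restriction to $S$ is injective on mod $2$ cohomology, so $x^3=0$. Hence $x^*\omega=(-1)^{x^3}$ is trivial.

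Let $\cD=\cZ(\Vect_\Gamma)$. Its only non-trivial invertible object is the sign representation $\epsilon$, and the double braiding with $\epsilon$ gives the $\Z2$-grading induced by $x$. Multiplying half-braidings by the braiding of the semion category gives a fully faithful braided functor $\cD^\sharp\to\cZ(\Vect_\Gamma^{x^*\omega})$. It is an equivalence, as the dimensions agree. We obtain a braided equivalence $\cD^\sharp\simeq\cD$. This equivalence must fix $\epsilon$, so it preserves the grading.

Let $\cP=\cP(\Z8,e^{2\pi ij^2/16})$, graded by the parity of $j$. The object $\epsilon\boxtimes4$ generates a Tannakian subcategory $\cE$ of $\cD\boxtimes\cP$, with centraliser
\[ \cE'=(\cD_0\boxtimes\cP_0)\oplus(\cD_1\boxtimes\cP_1). \]
Let $\cC$ be the de-equivariantisation of $\cE'$ by $\cE$, which is a semisimple modular tensor category \cite{DGNO}. Tensoring with $\epsilon\boxtimes4$ fixes no simple object. So the simple objects of $\cC$ are the orbits of simple objects of $\cE'$, with unchanged dimensions. In particular $G\cong\Z4$, generated by $g=\one\boxtimes2$, and $q(g)=i$. Identify $U$ with $\Z4$ by $\pair{g}{u}=i^u$. The $\Z2$-grading that $\cC$ inherits from $\cE'$ is then the parity of $u$.

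The equivalence $\cD^\sharp\simeq\cD$ induces a braided equivalence $(\cE')^\sharp\simeq\cE'$ preserving $\cE$, and hence a braided equivalence $\cC^\sharp\simeq\cC$. The category $\cC^\sharp$ is $\cC$ twisted by an abelian $3$-cocycle on $U$ with quadratic form $i^{u^2}$. This form is the diagonal of the bicharacter $\beta(u,v)=i^{uv}$, so $\cC^\beta\simeq\cC^\sharp\simeq\cC$. Thus $\cC$ has a $\beta$-braided auto-equivalence $\cF$.

If $\cF\cong\cB\circ\cF_{(\phi,\beta')}$ with $\cB$ braided, then $\beta'=\beta$, and so $r_\phi(1)=i$. But if $\phi(1)=ag$, then $r_\phi(1)=i^{a^2+a}=\pm1$. Therefore $\cF$ has no such factorisation.

\end{document}
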